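\documentclass{iopart}

\usepackage{amsfonts,amssymb}
\newenvironment{proof}{\par\noindent{\sl Proof.\,}}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\fr#1{{\mathfrak{#1}}}
\def\bbbr{{\mathbb R}}
\def\bbbc{{\mathbb C}}
\def\bbbz{{\mathbb Z}}
\def\bbbd{{\mathbb D}}
\def\cO{{\cal O}}
\def\cM{{\cal M}}
\def\ord{\mathop{\rm ord}\nolimits}
\def\im{{\rm Im}\,}
\eqnobysec

\begin{document}

\title[Soliton exchange and simple Lie algebras]{The exact law of soliton exchange for $N$-wave equations on simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all processes of soliton decay and fusion for the $N$-wave equations related to an arbitrary simple Lie algebra, assuming distinct group velocities. Eigenvalues may have any multiplicity and radiation may be present. Given numbers of incoming and outgoing solitons occur if and only if they are the orders of vanishing of the parameters in two opposite factorizations of one unipotent group element. Every allowed process is realized by a globally regular Zakharov--Shabat dressing. The generic process is Lusztig's piecewise-linear map from the theory of canonical bases. We also treat the $\bbbz_2\times\bbbz_2$-reduction and list all processes of the 4-wave system related to $so(5)$.
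\end{abstract}

\maketitle

\section{Introduction}

The equations of resonant interaction of three wave packets,
\begin{equation}
\fl u_{1,t}+v_1u_{1,x}=i\varepsilon u_2^*u_3,\qquad
u_{2,t}+v_2u_{2,x}=i\varepsilon u_1^*u_3,\qquad
u_{3,t}+v_3u_{3,x}=i\varepsilon u_1u_2,
\end{equation}
are integrable, and yet they do not preserve the number of solitons. While the packets are far apart, each one is the potential of a $2\times2$ Zakharov--Shabat system, whose eigenvalues label the solitons in that packet. Zakharov and Manakov \cite{ZM} and Kaup \cite{K} found that a soliton of the pump $u_3$ can decay into one soliton in each of the other waves, and that two such solitons merge when their eigenvalues match; see also \cite{KRB,BJM}.

The same phenomenon is present in the $N$-wave equations
\begin{equation}\label{eq:Nw}
i[J,Q_t]-i[I,Q_x]+[[I,Q],[J,Q]]=0,
\end{equation}
which have one wave for each positive root of a simple Lie algebra $\fr g$. Gerdjikov, Grahovski, Ivanov and Kostov \cite{GGIK} carried the dressing method \cite{ZS} over to the orthogonal algebras, with a factor built from two projectors of rank one. They obtained several types of one-soliton solutions and left the continuation of that list open.

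Further factors and soliton types were found for the symplectic algebras \cite{Iv} and for $\bbbz_2\times\bbbz_2$-reductions \cite{GKV}, and the classification problem was taken up in \cite{GKKV}. Generators of rational loop groups are known for the classical groups and ${\bf G}_2$ \cite{TU,DFG}. For $sl(n)$, Shchesnovich and Yang \cite{SY1,SY2} constructed the soliton matrices with zeroes of any order, and showed on examples that multiple zeroes produce new 3-wave processes. Large-time asymptotics of the 3-wave system with radiation are studied in \cite{YF}.

These works supply solutions and individual processes. To our knowledge none of them decides which processes are possible. Our aim is to settle this for every simple Lie algebra. Fix an eigenvalue, and let $n_\alpha^-$ and $n_\alpha^+$ be the numbers of solitons with this eigenvalue in the wave $\alpha$ as $t\to-\infty$ and $t\to+\infty$. We prove that the process $n^-\to n^+$ occurs if and only if the equation
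\begin{equation}\label{eq:law}
Y^+(b^+)=Y^-(b^-)
\end{equation}
has a solution in power series $b^\pm_\alpha(z)$ of orders $n^\pm_\alpha$. Here $Y^\pm$ are the products (\ref{eq:Ypm}) of exponentials of simple root vectors. They depend only on $\fr g$ and on the ordering of the group velocities.

The algebraic side of the proof follows Kamnitzer's description of Mirkovi\'c--Vilonen cycles and polytopes \cite{Kam}. What is new is the identification of the soliton numbers with edge lengths of a polytope attached to the fundamental analytic solution (FAS), the realization of every allowed process on a general background, and the resulting classification. The analysis of KP solitons by Kodama and Williams \cite{KW} is similar in spirit.

Section~2 collects the preliminaries. In Section~3 we construct the dressing factors for any $\fr g$ and any faithful representation. Section~4 contains the main theorem, the generic law and the effect of a second reduction. In Section~5 we solve (\ref{eq:law}) for $sl(3)$ and $so(5)$.

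\section{Preliminaries and general approach}

\subsection{Lax representation and reductions}

We realize $\fr g$ in a faithful representation $V$. The basis of $V$ is chosen so that the Cartan subalgebra $\fr h$ is diagonal and the root vectors are real, with $E_{-\alpha}=E_\alpha^T$, $H_\alpha=[E_\alpha,E_{-\alpha}]$ and $\alpha(H_\alpha)=2$. Let $\fr G\subset SL(V)$ be the connected group with Lie algebra $\fr g$, and $\fr H$ its Cartan subgroup. By Chevalley's theorem $\fr G$ is the stabilizer of a line in some representation of $SL(V)$. Since $\fr G$ has no nontrivial characters, it is the stabilizer of a vector $\tau$.

The elements $I,J\in\fr h$ are real and $J$ is regular. The positive roots $\Delta_+$ are those with $\alpha(J)>0$, and $N=|\Delta_+|$. The field $Q$ is off-diagonal, i.e.\ it lies in the span of the root vectors. Throughout we assume that the group velocities
\begin{equation}
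v_\alpha=-\alpha(I)/\alpha(J),\qquad\alpha\in\Delta_+,
\end{equation}
are pairwise distinct. Equation (\ref{eq:Nw}) is the compatibility condition of
\begin{equation}\label{eq:Lax}
\fl L\psi\equiv i\psi_x+([J,Q]-\lambda J)\psi=0,\qquad
i\psi_t+([I,Q]-\lambda I)\psi=0 .
\end{equation}
We put $q=[J,Q]$ and $h=Jx+It$. The solution of (\ref{eq:Lax}) equal to $1$ at $x=t=0$ is denoted by $\Phi(x,t,\lambda)$. It is $\fr G$-valued and entire in $\lambda$. Two $\bbbz_2$-reductions \cite{Mik,GGIK} will be imposed where stated:
\begin{equation}\label{eq:red}
\mbox{1)}\quad Q^\dagger=-Q,\qquad\qquad\mbox{2)}\quad Q^T=Q .
\end{equation}

A smooth solution $Q$ on $\bbbr^2$ is called {\em asymptotically free} if $Q(\cdot,t)\in L^1$ for each $t$, if $Q\to0$ as $|x|\to\infty$ locally uniformly in $t$, and if
\begin{equation}\label{eq:free}
\lim_{t\to\pm\infty}\int_{-\infty}^\infty\Big|Q(x,t)-\sum_{\alpha\in\Delta_+}Q^\pm_\alpha(x-v_\alpha t)\Big|\,dx=0
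\end{equation}
for some integrable profiles $Q_\alpha^\pm$ with values in $\bbbc E_\alpha+\bbbc E_{-\alpha}$. A single wave with any smooth, decaying, integrable profile is such a solution. Lemma~\ref{lem:real} produces many more by dressing.

\subsection{Weyl group and factorizations}

For $\pm t>0$, let $\beta_1^\pm,\dots,\beta_N^\pm$ be the positive roots in the order in which the lines $x=v_\alpha t$ are met from left to right. The two orders are opposite. The lines cut each half-plane into open sectors $\Sigma_0^\pm,\dots,\Sigma_N^\pm$. Since $\alpha(h)=\alpha(J)(x-v_\alpha t)$, the element $h$ is regular in each sector. Hence there are elements $w_k^\pm$ of the Weyl group with
\begin{equation}\label{eq:sector}
\{\alpha:\ \alpha(h)<0\}=w_k^\pm\Delta_+\qquad\mbox{in }\Sigma_k^\pm .
\end{equation}
Here $w_0^\pm=1$, and $w_N^\pm=w_*$ is the longest element. Only one pair of roots changes sign across each line, so
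\[
w_k^\pm=w_{k-1}^\pm s_{i_k^\pm},\qquad\beta_k^\pm=w_{k-1}^\pm\alpha_{i_k^\pm},
\]
where $\alpha_i$ are the simple roots and $s_i$ the simple reflections. Thus the velocities define two reduced words $(i_k^\pm)$ for $w_*$. For $b=(b_\alpha)_{\alpha\in\Delta_+}$ we set
\begin{equation}\label{eq:Ypm}
Y^\pm(b)=Y_{i_1^\pm}(b_{\beta_1^\pm})\cdots Y_{i_N^\pm}(b_{\beta_N^\pm}),\qquad Y_i(f)=\exp(fE_{-\alpha_i}).
\end{equation}

Fix $\lambda_1\in\bbbc$ and put $z=\lambda-\lambda_1$. Let $\cO$ and $\cM$ be the holomorphic and the meromorphic germs at $\lambda_1$, and let $\ord$ be the order of vanishing there. Denote by $\fr N_w$ the unipotent subgroup with roots $w\Delta_+$. We write $\fr N_+=\fr N_1$, $\fr N_-=\fr N_{w_*}$ and $\fr B=\fr H(\cM)\fr N_+(\cM)$. Elements of the Weyl group are represented by constant real matrices in $\fr G$. We use three known facts; for the first two see \cite[\S\S3, 8]{St}.

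\begin{description}
\item[F1.] (Iwasawa decomposition.) For every $g\in\fr G(\cM)$ and every $w$,
\begin{equation}\label{eq:Iw}
g=k_wz^{\mu_w}m_w,\qquad k_w\in\fr G(\cO),\quad m_w\in\fr N_w(\cM).
\end{equation}
The element $\mu_w=\mu_w(g)\in\fr h$ has integer eigenvalues and is unique. It depends only on the class $\fr G(\cO)g$.

\item[F2.] (Bruhat decomposition.) Every element of $\fr G(\cM)$ is a product $m\nu m'$ with $m,m'\in\fr N_+(\cM)$ and a unique $\nu$ normalizing $\fr H$. One has $\fr N_-(\cM)\cap\fr Bs_i\fr B=\{Y_i(f):f\ne0\}$. Call two cosets $g\fr B$ and $g'\fr B$ $i$-adjacent if $g^{-1}g'\in\fr Bs_i\fr B$. A chain of cosets that starts at $\fr B$, and whose adjacencies spell a given reduced word for $w_*$, is determined by its last member. That member is $gw_*\fr B$ for a unique $g\in\fr N_+(\cM)$. In particular $Y^\pm$ are injective on $(\cM\setminus0)^N$.

\item[F3.] (\cite{Lu1,Lu2,BZ1,BZ2}.) There are polynomials $P_\alpha,S_\alpha$ with positive coefficients such that $b_\alpha^+=P_\alpha(b^-)/S_\alpha(b^-)$ solves (\ref{eq:law}) identically. Replace each polynomial by the minimum of $j\cdot n$ over its monomials $b^j$, and each quotient by a difference. The result is a bijection $n\mapsto{\cal R}(n)$ of $\bbbz_{\ge0}^N$. It is Lusztig's transition map between two parametrizations of the canonical basis for the Langlands dual of $\fr g$.
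\end{description}

The points $\mu_w(g)$ are the vertices of the pseudo-Weyl polytope of $g$ in the sense of \cite{Kam}.

\subsection{The scattering problem for $L$}

The next lemma is classical \cite{Sh,BC,G86}. We include the argument because we need it for integrable potentials in an arbitrary representation. Let ${\cal C}$ be the Banach space of continuous matrix functions on $[-\infty,\infty]$.

\begin{lemma}\label{lem:FAS}
Let $q\in L^1(\bbbr,\fr g)$. For $\lambda\in\bbbc_+$ outside a discrete set, the problem
\begin{equation}\label{eq:xi}
i\xi_x+q\xi-\lambda[J,\xi]=0,\qquad\xi(-\infty)=1,
\end{equation}
has a unique bounded solution. It is $\fr G$-valued, and meromorphic in $\lambda$ as an element of ${\cal C}$. If $q=[J,Q]$ with $Q$ asymptotically free, then
\begin{equation}\label{eq:evol}
\xi(x,t,\lambda)=\Phi(x,t,\lambda)\,\xi(0,0,\lambda)\,e^{i\lambda h}.
\end{equation}
This function is bounded uniformly in $x$, for bounded $t$ and for $\lambda$ in compact sets free of poles.
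\end{lemma}

\begin{proof}
Split any matrix as $F=\sum F_\nu$ with $[J,F_\nu]=\nu F_\nu$. For any integrable matrix $q$, a bounded function solves (\ref{eq:xi}) if and only if
\begin{equation}\label{eq:int}
\fl\xi(x)=1+i\sum_{\nu\le0}\int_{-\infty}^xe^{-i\lambda\nu(x-y)}(q\xi)_\nu(y)\,dy
-i\sum_{\nu>0}\int_x^\infty e^{-i\lambda\nu(x-y)}(q\xi)_\nu(y)\,dy .
\end{equation}
The kernels have modulus $\exp(-|\nu||x-y|\,\im\lambda)$. So the integral operator is holomorphic in $\lambda$, and it is compact on ${\cal C}$ by the Arzel\`a--Ascoli theorem. Its part with $\nu=0$ is a Volterra operator independent of $\lambda$. The rest tends to zero in norm as $\im\lambda\to\infty$. The analytic Fredholm theorem gives existence, uniqueness and meromorphy.

The determinant of $\xi$ is constant, hence equal to $1$. Since $\fr g$ annihilates $\tau$, we have $\xi^{-1}\tau=e^{-i\lambda Jx}\tau'$ with a constant $\tau'$. Boundedness forces $J\tau'=0$, and the limit at $-\infty$ gives $\tau'=\tau$. Thus $\xi\in\fr G$.

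The right side of (\ref{eq:evol}) equals $P\,\xi(x,0,\lambda)e^{i\lambda It}$, where $P=\Phi(x,t,\lambda)\Phi(x,0,\lambda)^{-1}$ solves the second equation in (\ref{eq:Lax}). For bounded $t$ the matrix $P$ is bounded, and it tends to $e^{-i\lambda It}$ as $|x|\to\infty$. So this right side is a bounded solution of (\ref{eq:xi}), and uniqueness applies.
\end{proof}

The FAS of $L$ is $\chi^+=\xi e^{-i\lambda h}$; we use the same name for $\xi$. For a single profile $Q_\alpha^\pm$, problem (\ref{eq:xi}) is the image in $\fr g$ of a $2\times2$ Zakharov--Shabat problem. The solution of that problem tends to ${\rm diag}(a,1/a)$ at $+\infty$. The function $a=a_\alpha^\pm(\lambda)$ is holomorphic in $\bbbc_+$, because the first column obeys a Volterra equation. In $\fr G$ this limit is $a^{H_\alpha}$. The {\em soliton numbers} of $Q$ at $\lambda_1\in\bbbc_+$ are
\begin{equation}
n_\alpha^\pm=\ord a_\alpha^\pm ,\qquad\alpha\in\Delta_+ .
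\end{equation}

\section{The dressing Zakharov--Shabat method}

Take distinct points $\lambda_1,\dots,\lambda_s$, with local coordinates $z_a=\lambda-\lambda_a$ and germs $\cO_a\subset\cM_a$. In place of an ansatz we prescribe {\em data} $d_a\in\fr G(\cM_a)$. Their dressing factor $u=u[d]$ is a rational $\fr G$-valued function, regular away from the points $\lambda_a$, such that
\begin{equation}\label{eq:u}
d_au^{-1}\in\fr G(\cO_a),\qquad u=1+u_1\lambda^{-1}+O(\lambda^{-2})\quad(\lambda\to\infty).
\end{equation}
These conditions involve only the classes $\fr G(\cO_a)d_a$. We call the data {\em symmetric} if the points form non-real pairs $\lambda_a,\lambda_a^*$ and the germ at $\lambda_a^*$ is $(d_a(\lambda^*)^\dagger)^{-1}$. Symmetric data are specified by their germs in $\bbbc_+$.

Choose $R$ so that all $z_a^Rd_a^{\pm1}$ are holomorphic. Let ${\cal E}\simeq V^{Rs}$ be the space of functions $f=\sum_a\sum_{l=1}^Rf_{a,l}z_a^{-l}$ with $f_{a,l}\in V$. For $f\in{\cal E}$ and $v\in V$, let $Af$ and $Bv$ in $V^{2Rs}$ be the collections of principal parts of $d_af$ and of $d_av$ at the points $\lambda_a$.

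\begin{theorem}\label{th:dress}
{\rm (i)} The factor $u[d]$ exists if and only if $A$ is injective. It is then unique, and
\begin{equation}\label{eq:formula}
u^{-1}v=v-(A^\dagger A)^{-1}A^\dagger Bv,\qquad v\in V .
\end{equation}

\noindent{\rm (ii)} For symmetric data $A$ is injective, and $u(\lambda^*)^\dagger=u(\lambda)^{-1}$.

\noindent{\rm (iii)} Let $Q_0$ be a smooth solution of (\ref{eq:Nw}), let $g_a\in\fr G(\cM_a)$ be independent of $x,t$, and put $d_a=g_a\Phi_0^{-1}$. Wherever $A$ is injective, the formula
\begin{equation}\label{eq:newq}
[J,Q]=[J,Q_0]+[J,u_1]
\end{equation}
defines a smooth solution $Q$, and $u\Phi_0$ solves its Lax pair. If $Q_0$ obeys reduction 1) and the $g_a$ are symmetric, then $Q$ is smooth on $\bbbr^2$ and obeys reduction 1).
\end{theorem}

\begin{proof}
(i) Suppose that $u$ exists and $Af=0$. Then $uf$ is entire and vanishes at infinity, so $f=0$.

Conversely, let $A$ be injective. Both $A$ and $B$ take values in
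\[
\bigoplus_a\,d_az_a^{-R}V(\cO_a)\big/V(\cO_a).
\]
Since $\det d_a=1$, this space has dimension $Rs\dim V=\dim{\cal E}$. So $Af=-Bv$ has exactly one solution. Hence (\ref{eq:formula}) defines the unique matrix $F$, with poles only at the $\lambda_a$ and $F(\infty)=1$, for which all $d_aF$ are holomorphic.

The function $\det F=\det(d_aF)$ has no poles, so it equals $1$. Therefore $(d_aF)^{-1}$ is holomorphic too. Then $F^{-1}\tau=(d_aF)^{-1}\tau$ has no poles, so it equals $\tau$. Thus $u=F^{-1}$ is $\fr G$-valued and satisfies (\ref{eq:u}).

(ii) Let $Af=0$. By symmetry, $f(\lambda^*)^\dagger d_a(\lambda)^{-1}$ and $d_a(\lambda)f(\lambda)$ are both holomorphic at each $\lambda_a$. So $f(\lambda^*)^\dagger f(\lambda)$ is entire and vanishes at infinity. On the real axis it equals $|f|^2$, hence $f=0$. The symmetry of $u$ follows from uniqueness.

(iii) By (\ref{eq:formula}), $u$ is smooth in $x,t$. Put $\psi=u\Phi_0$. The function
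\[
i\psi_x\psi^{-1}=iu_xu^{-1}+u(\lambda J-[J,Q_0])u^{-1}
\]
is rational. It has no finite poles, because $\psi g_a^{-1}\in\fr G(\cO_a)$. Its expansion at infinity shows that it equals $\lambda J-[J,Q_0+u_1]$. In the same way $i\psi_t\psi^{-1}=\lambda I-[I,Q_0+u_1]$. The compatibility of these equations is (\ref{eq:Nw}).

Under reduction 1) we have $\Phi_0(\lambda^*)^\dagger=\Phi_0(\lambda)^{-1}$. The data are then symmetric for all $x,t$, and (ii) gives the last statement.
\end{proof}

Every normalized rational dressing factor with fixed poles is of this form, with $g_a=u(0,0,\cdot)$. This includes the factor of \cite{GGIK}. Theorem~\ref{th:dress} is a form of the standard loop group factorization \cite{PS,TU}; for $sl(n)$ compare \cite{SY2}. We chose this form because it yields the following uniform estimate.

\begin{corollary}\label{cor:Lip}
Fix $R$, $C$ and disjoint closed discs $\bbbd_a\subset\bbbc_+$ centred at $\lambda_a$. Consider the symmetric data for which $z_a^Rd_a^{\pm1}$ are holomorphic inside $\bbbd_a$, continuous on $\bbbd_a$ and bounded by $C$. Let $\|d\|$ be the maximum of $|d_a|$ over the circles $\partial\bbbd_a$. On this set $u_1$ and the coefficients of $u^{-1}$ are bounded Lipschitz functions of $d$, and
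\begin{equation}\label{eq:comm}
|[J,u_1]|\le C'\,\|[J,d]\| .
\end{equation}
\end{corollary}

\begin{proof}
The operators $A$ and $B$ depend on finitely many Laurent coefficients of $d_a^{\pm1}$. By Cauchy's formula these are Lipschitz in $d$. By Montel's theorem, every limit of such coefficients again belongs to symmetric $\fr G$-valued data, for which $A$ is injective. So (\ref{eq:formula}) is smooth near a compact set containing all the coefficients in question, and hence Lipschitz on that set.

For real $\epsilon$, uniqueness gives $u[e^{i\epsilon J}de^{-i\epsilon J}]=e^{i\epsilon J}u[d]e^{-i\epsilon J}$. Apply the Lipschitz bound and let $\epsilon\to0$ to obtain (\ref{eq:comm}).
\end{proof}

\section{Scattering data and the law of soliton exchange}

Call a pair $n^-,n^+\in\bbbz_{\ge0}^N$ {\em admissible} if (\ref{eq:law}) has a solution with $b_\alpha^\pm\in\cO$ and $\ord b_\alpha^\pm=n_\alpha^\pm$ for all $\alpha\in\Delta_+$. This property does not depend on $\lambda_1$.

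\begin{theorem}\label{th:main}
Let $\fr g$ be any simple Lie algebra, and let the group velocities be pairwise distinct.

\noindent{\rm (i)} The soliton numbers of any asymptotically free solution of (\ref{eq:Nw}), at any point of $\bbbc_+$, form an admissible pair. No reduction is assumed here.

\noindent{\rm (ii)} Let $Q_0$ be an asymptotically free solution with reduction 1), for instance $Q_0=0$. Choose finitely many points $\lambda_a\in\bbbc_+$ at which its FAS is regular, and an admissible pair for each of them. Then some dressing of $Q_0$ is a globally smooth, asymptotically free solution with reduction 1) that has these soliton numbers at the points $\lambda_a$. At all other points it has the soliton numbers of $Q_0$.
\end{theorem}

The proof consists of three lemmas, linked by the relations
\begin{equation}\label{eq:edges}
\mu_{w_k^\pm}(g)=\sum_{l=1}^kn^\pm_{\beta_l^\pm}H_{\beta_l^\pm},\qquad k=0,\dots,N .
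\end{equation}
They say that $n^-$ and $n^+$ are the edge lengths along two paths on the polytope of $g$.

\subsection{Soliton numbers and the FAS}

\begin{lemma}\label{lem:poly}
Let $Q$ be asymptotically free, with soliton numbers $n^\pm$ at $\lambda_1$. Then the germ $g$ of $\xi(0,0,\lambda)$ at $\lambda_1$ satisfies (\ref{eq:edges}).
\end{lemma}

\begin{proof}
We treat $t\to+\infty$ and drop the sign; the other case is the same. Let $q_k$, $\xi_k$ and $a_k$ belong to the outgoing profile of $\beta_k$, the first two being evaluated at $x-v_{\beta_k}t$. Take a closed disc $\bbbd\subset\bbbc_+$ about $\lambda_1$, so small that $\xi$, all $\xi_k$ and all factors in (\ref{eq:Iw}) are regular on $\bbbd\setminus\lambda_1$. The estimates below are uniform in $\lambda\in\partial\bbbd$.

The product $\Xi=\xi_N\cdots\xi_1$ and its inverse are bounded uniformly in $x,t$. It solves (\ref{eq:xi}) with the potential
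\[
\tilde q=\sum_k(\xi_N\cdots\xi_{k+1})\,q_k\,(\xi_N\cdots\xi_{k+1})^{-1}.
\]
If $x-v_{\beta_k}t$ is fixed and $l>k$, the argument of $\xi_l$ tends to $-\infty$, so $\xi_l\to1$. Dominated convergence and (\ref{eq:free}) give $\|q-\tilde q\|_{L^1}\to0$.

The bounded function $Z=\Xi^{-1}\xi$ solves (\ref{eq:xi}) with the potential $\Xi^{-1}(q-\tilde q)\Xi$. By (\ref{eq:int}), $\|Z-1\|_\infty\le C\|q-\tilde q\|_{L^1}\|Z\|_\infty$. Hence
\begin{equation}\label{eq:glue}
\sup_{x\in\bbbr,\ \lambda\in\partial\bbbd}|\xi-\xi_N\cdots\xi_1|\to0,\qquad t\to+\infty .
\end{equation}

Now let $(x,t)$ go to infinity along a ray inside $\Sigma_k$. By (\ref{eq:glue}), $\xi$ tends on $\partial\bbbd$ to
\[
D_k=\prod_{l\le k}a_l^{H_{\beta_l}} .
\]
Put $w=w_k$. Conjugation by $e^{-i\lambda h}$ multiplies $E_\alpha$ by a number of modulus $e^{\alpha(h)\im\lambda}$. So (\ref{eq:sector}) gives $e^{-i\lambda h}m_we^{i\lambda h}\to1$. From (\ref{eq:evol}) and (\ref{eq:Iw}),
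\[
\Phi\,k_w\,e^{i\lambda h}=\xi\,\big(e^{-i\lambda h}m_we^{i\lambda h}\big)^{-1}z^{-\mu_w}\ \to\ D_kz^{-\mu_w}\qquad\mbox{on }\partial\bbbd .
\]
The left side is holomorphic in $\bbbd$, so the limit has no pole at $\lambda_1$. The limit is diagonal with determinant $1$, so its diagonal entries have no zeroes there either. This is (\ref{eq:edges}).
\end{proof}

The cases $k=N$ of (\ref{eq:edges}) give the conservation laws
\begin{equation}\label{eq:cons}
\sum_\alpha n_\alpha^-H_\alpha=\sum_\alpha n_\alpha^+H_\alpha .
\end{equation}
Section~5 shows that they do not suffice for admissibility.

\subsection{The algebraic relation}

The next lemma is a version, for two words at once, of the parametrization in \cite[Section~4]{Kam}. We give a direct proof. For a solution $b$ of (\ref{eq:law}) with nonzero entries, F2 defines $g(b)\in\fr N_+(\cM)$ by
\[
g(b)\,w_*\fr B=Y^\pm(b^\pm)\,\fr B .
\]

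\begin{lemma}\label{lem:alg}
If $b$ is a holomorphic solution of (\ref{eq:law}) with orders $n^\pm$, then $g(b)$ satisfies (\ref{eq:edges}). Conversely, every $g\in\fr G(\cM)$ satisfying (\ref{eq:edges}) lies in $\fr G(\cO)g(b)$ for such a $b$.
\end{lemma}

\begin{proof}
We first compute one step. Let $w'=ws_i$, and suppose that
\[
gw=yp,\qquad gw'=y'p',\qquad y,y'\in\fr N_-(\cO),\quad p,p'\in\fr B .
\]
Let $T,T'$ be the components of $p,p'$ in $\fr H(\cM)$. By F1 they equal $z^{w^{-1}\mu_w}$ and $z^{w'^{-1}\mu_{w'}}$ up to factors in $\fr H(\cO)$. By F2, $y^{-1}y'=p\,w^{-1}w'\,p'^{-1}$ equals $Y_i(f)$ with $0\ne f\in\cO$. In $SL(2)$,
\[
\fl\left(\begin{array}{cc}1&0\\f&1\end{array}\right)=
\left(\begin{array}{cc}1&1/f\\0&1\end{array}\right)
\left(\begin{array}{cc}0&-1/f\\f&0\end{array}\right)
\left(\begin{array}{cc}1&1/f\\0&1\end{array}\right).
\]
Uniqueness of the middle Bruhat factor gives $Ts_iT'^{-1}=f^{-H_{\alpha_i}}s_i$, up to a constant in $\fr H$. Comparing orders, we obtain
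\begin{equation}\label{eq:step}
\mu_{w'}-\mu_w=(\ord f)\,H_{w\alpha_i}.
\end{equation}

Now let $b$ be given, and fix a sign. Let $y_k\in\fr N_-(\cO)$ be the product of the first $k$ factors of $Y^\pm(b^\pm)$. The chains $y_k\fr B$ and $g(b)w_k^\pm\fr B$ have the same ends and the same adjacencies. By F2 they coincide. Then (\ref{eq:step}) and $\mu_1(g(b))=0$ give (\ref{eq:edges}).

Conversely, let $g$ satisfy (\ref{eq:edges}). The big cell $\fr N_-\fr H\fr N_+$ is Zariski open and dense in $\fr G$. So there is a constant $c\in\fr G$ such that $c\,k_w(\lambda_1)w$ lies in this cell for all $w$. Gauss decomposition is holomorphic on the big cell. After replacing $g$ by $cg$ we therefore have
\[
gw\fr B=y_w\fr B,\qquad y_w\in\fr N_-(\cO),\qquad\mbox{for all }w .
\]
Since $\mu_1=0$, the case $w=1$ reads $g\in y_1T\,\fr N_+(\cM)$ with $T\in\fr H(\cO)$. Replace $g$ by $(y_1T)^{-1}g$ and $y_w$ by $T^{-1}y_1^{-1}y_wT$. Then $g\in\fr N_+(\cM)$ and $y_1=1$.

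Along either word, consecutive elements $y_w$ differ by a factor $Y_i(f)$. By (\ref{eq:step}) and (\ref{eq:edges}), the order of $f$ is the corresponding $n_\alpha^\pm$. Hence $y_{w_*}=Y^+(b^+)=Y^-(b^-)$ with the required orders, and $g=g(b)$.
\end{proof}

\subsection{Realization by dressing}

\begin{lemma}\label{lem:real}
Let $Q_0$ and the points $\lambda_a$ be as in Theorem~\ref{th:main}(ii), and let $g_a\in\fr N_+(\cM_a)$. Dress $Q_0$ with the symmetric data
\[
g_a\,\xi_0(0,0,\lambda)^{-1}\Phi_0^{-1}=g_a\,e^{i\lambda h}\xi_0^{-1},
\]
where $\xi_0$ is the FAS of $Q_0$. The new solution $Q$ is asymptotically free. Its FAS is $\xi=u\xi_0$, and $\xi(0,0,\cdot)\in\fr G(\cO_a)g_a$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:dress}, $Q$ is smooth on $\bbbr^2$. Choose small discs $\bbbd_a$. The function $\xi_0$ is holomorphic in them by (\ref{eq:evol}). It is bounded there uniformly on $\bbbr^2$, by (\ref{eq:glue}) for large $|t|$ and by Lemma~\ref{lem:FAS} for bounded $t$.

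Let $(x,t)$ lie in the closure of a sector with Weyl group element $w$. Decompose $g_a$ as in (\ref{eq:Iw}), and write $m_w=\prod_{\alpha\in w\Delta_+}\exp(f_\alpha E_\alpha)$. Only the classes of the data matter, so we may use
\begin{equation}\label{eq:repr}
d_a=z_a^{\mu_w}\prod_{\alpha\in w\Delta_+}\exp\big(f_\alpha e^{-i\lambda\alpha(h)}E_\alpha\big)\;\xi_0^{-1}.
\end{equation}
Put $\rho=\min_\beta|x-v_\beta t|$. By (\ref{eq:sector}), every root in this product has $\alpha(h)\le-c\rho$ with some $c>0$. So the data (\ref{eq:repr}) satisfy the assumptions of Corollary~\ref{cor:Lip} uniformly on $\bbbr^2$, and
\[
\|[J,d]\|\le C\big(e^{-c\rho}+\|[J,\xi_0]\|\big).
\]
Here and below the positive constants $c,C$ may change from line to line. Only the terms with $\nu\ne0$ in (\ref{eq:int}) contribute to $[J,\xi_0]$. Hence (\ref{eq:newq}) and (\ref{eq:comm}) give
\begin{equation}\label{eq:dom}
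|Q-Q_0|(x,t)\le Ce^{-c\rho}+C\int_{-\infty}^\infty e^{-c|x-y|}|Q_0(y,t)|\,dy .
\end{equation}
Thus $Q(\cdot,t)$ is integrable, and it decays as $|x|\to\infty$ locally uniformly in $t$.

Fix $\beta\in\Delta_+$ and $y$, and let $t\to\pm\infty$ along $x=v_\beta t+y$. In the product in (\ref{eq:repr}), the factor with $\alpha=\pm\beta$ is independent of $t$, and all others tend to $1$. By (\ref{eq:glue}), $\xi_0$ tends to the FAS of its $\beta$-profile times an $\fr H$-valued function. So the data converge on the circles, and their limit commutes with $\ker\beta\subset\fr h$.

By Corollary~\ref{cor:Lip}, $u_1$ converges. By uniqueness of $u[d]$, its limit also commutes with $\ker\beta$, so it lies in $\fr h+\bbbc E_\beta+\bbbc E_{-\beta}$. Therefore $(Q-Q_0)(v_\beta t+y,t)$ converges pointwise and boundedly to a function of $y$ with values in $\bbbc E_\beta+\bbbc E_{-\beta}$. This function is integrable by (\ref{eq:dom}) and Fatou's lemma.

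On each window $|x-v_\beta t|\le X$ the convergence thus holds in $L^1$. By (\ref{eq:dom}) and (\ref{eq:free}) for $Q_0$, the integral of $|Q-Q_0|$ outside these windows is arbitrarily small once $X$ and $|t|$ are large. This proves (\ref{eq:free}) for $Q$.

Finally let $x\to-\infty$ at fixed $t$. Then $w=1$ and $\mu_1=0$, so $d_a\to1$ and $u\to1$. For $\lambda\ne\lambda_a$ the factor $u$ is bounded in $x$. So $u\xi_0$ is the bounded solution of (\ref{eq:xi}) for $Q$. The last assertion is (\ref{eq:u}) at $x=t=0$.
\end{proof}

\noindent{\sl Proof of Theorem~\ref{th:main}.} Part (i) follows from Lemma~\ref{lem:poly} and the second half of Lemma~\ref{lem:alg}.

For (ii), take at each $\lambda_a$ a solution $b$ of (\ref{eq:law}) with the assigned orders, and apply Lemma~\ref{lem:real} with $g_a=g(b)$. By Lemmas~\ref{lem:poly} and \ref{lem:alg}, the soliton numbers of $Q$ at $\lambda_a$ are the assigned ones. At any other point of $\bbbc_+$ the factor $u$ is regular. There $\xi(0,0,\cdot)$ and $\xi_0(0,0,\cdot)$ have the same $\mu_w$, and hence the same soliton numbers. \hfill$\square$

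\subsection{The generic process}

We have seen that the singularity of the FAS at $\lambda_1$ is always that of some $g(b)$. Write $b_\alpha^-=c_\alpha z^{n_\alpha^-}+\cdots$ with $c_\alpha\ne0$. The coefficients $c_\alpha$ play the role of norming constants.

\begin{corollary}\label{cor:gen}
For every $n\in\bbbz_{\ge0}^N$ there is a nonzero polynomial $\Pi_n$ with positive coefficients and the following property. Every $b^-$ with orders $n$ and $\Pi_n(c)\ne0$ is realized by a soliton solution, and every asymptotically free solution with such parameters has
\begin{equation}
n^+={\cal R}(n^-).
\end{equation}
If $n^-$ lies outside a fixed finite union of hyperplanes, then ${\cal R}(n^-)$ is the only possible outcome.
\end{corollary}

\begin{proof}
In each $P_\alpha$ and $S_\alpha$ keep the monomials $b^j$ that minimize $j\cdot n$. Let $\Pi_n$ be the product of the resulting polynomials. If $\Pi_n(c)\ne0$, the leading terms do not cancel, so $P_\alpha(b^-)/S_\alpha(b^-)$ has order ${\cal R}_\alpha(n)\ge0$. By F3 and F2 these quotients are the unique $b^+$ with nonzero entries that solves (\ref{eq:law}). Lemmas~\ref{lem:poly}--\ref{lem:real} give the first statement.

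Suppose that $(j-j')\cdot n\ne0$ for any two distinct exponents $j,j'$ of the same polynomial. Then $\Pi_n$ is a monomial, so $\Pi_n(c)$ never vanishes.
\end{proof}

\subsection{One more $\bbbz_2$-reduction}

\begin{corollary}\label{cor:real}
Consider asymptotically free solutions with both reductions (\ref{eq:red}). At a purely imaginary $\lambda_1$, the pairs $n^\pm$ that occur are exactly the orders of solutions of (\ref{eq:law}) in power series with real coefficients. At any other $\lambda_1\in\bbbc_+$ they are exactly the admissible pairs, and the same process then takes place at $-\lambda_1^*$.
\end{corollary}

\begin{proof}
Put $f^\sharp(\lambda)=f(-\lambda^*)^*$, with entrywise conjugation. The reductions give $Q^*=-Q$, so $\xi^\sharp=\xi$ by uniqueness. The operation $\sharp$ respects (\ref{eq:Iw}). By Lemma~\ref{lem:poly}, the soliton numbers at $\lambda_1$ and $-\lambda_1^*$ therefore agree.

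For imaginary $\lambda_1$ use the coordinate $z=i(\lambda_1-\lambda)$. The $\sharp$-invariant germs are then those with real coefficients. The group $\fr G$ is split over $\bbbr$, so F1 and F2 hold for these germs. Its real points are Zariski dense, so the constant $c$ in Lemma~\ref{lem:alg} can be taken real. Hence that lemma holds with real $g$ and real $b$, which proves necessity.

Conversely, dress $Q_0=0$ with symmetric germs $g_a=g(b)$ forming a $\sharp$-invariant collection. Since $e^{i\lambda h}$ is $\sharp$-invariant, uniqueness gives $u^\sharp=u$. So $u_1^*=-u_1$, and together with reduction 1) this gives reduction 2).
\end{proof}

\section{Examples of $N$-wave equations and their soliton processes}

As in \cite{GGIK}, the index $kl$ stands for the root $k\alpha_1+l\alpha_2$. We omit the superscript on incoming quantities. In rank two there are only two reduced words for $w_*$. The maps $b\mapsto b^+$ below are involutions, so it does not matter which word is the incoming one.

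\subsection{The algebra ${\bf A}_2$}

Equation (\ref{eq:law}) reads $Y_1(b_{10})Y_2(b_{11})Y_1(b_{01})=Y_2(b^+_{01})Y_1(b^+_{11})Y_2(b^+_{10})$. It gives
\[
b^+_{11}=b_{10}+b_{01},\qquad b^+_{10}=b_{10}b_{11}/b^+_{11},\qquad b^+_{01}=b_{11}b_{01}/b^+_{11}.
\]
So all processes of the 3-wave system are
\begin{equation}
(n_{10},n_{11},n_{01})\to(n_{10}+n_{11}-p,\ p,\ n_{11}+n_{01}-p).
\end{equation}
If $n_{10}\ne n_{01}$, then $p=\min(n_{10},n_{01})$. If $n_{10}=n_{01}$, then $p$ is any integer with $n_{10}\le p\le n_{10}+n_{11}$. This contains the classical exchange $(0,1,0)\leftrightarrow(1,0,1)$. It also contains the processes $(0,2,0)\to(2,0,2)$, $(0,2,0)\to(1,1,1)$ and $(1,1,0)\to(2,0,1)$ found in \cite{SY1}.

\subsection{The algebra ${\bf B}_2$}

Here $\alpha_1=e_1-e_2$ and $\alpha_2=e_2$, and (\ref{eq:Nw}) is the 4-wave system of \cite{GGIK}. Equation (\ref{eq:law}) becomes
\[
\fl Y_1(b_{10})Y_2(b_{11})Y_1(b_{12})Y_2(b_{01})=Y_2(b^+_{01})Y_1(b^+_{12})Y_2(b^+_{11})Y_1(b^+_{10}).
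\]
Multiplying out in the 4-dimensional representation gives the known formulae \cite{BZ1}
\begin{eqnarray}
\fl b^+_{10}={b_{10}b_{11}^2b_{12}\over\pi_2},\qquad b^+_{11}={\pi_2\over\pi_1},\qquad
b^+_{12}={\pi_1^2\over\pi_2},\qquad b^+_{01}={b_{11}b_{12}b_{01}\over\pi_1},\label{eq:B2}\\
\fl\pi_1=b_{10}(b_{11}+b_{01})+b_{12}b_{01},\qquad
\pi_2=b_{10}(b_{11}+b_{01})^2+b_{12}b_{01}^2 .\nonumber
\end{eqnarray}

\begin{corollary}\label{cor:B2}
The possible outcomes of $(n_{10},n_{11},n_{12},n_{01})$ are exactly the non-negative vectors of the form
\begin{equation}
\fl n^+=(n_{10}+2n_{11}+n_{12}-p_2,\ \ p_2-p_1,\ \ 2p_1-p_2,\ \ n_{11}+n_{12}+n_{01}-p_1),
\end{equation}
where
\begin{eqnarray*}
p_1=\min(n_{10}+n_{11},\,n_{10}+n_{01},\,n_{12}+n_{01})+\epsilon_1,\\
p_2=\min(n_{10}+2n_{11},\,n_{10}+2n_{01},\,n_{12}+2n_{01})+\epsilon_2 .
\end{eqnarray*}
The pair $(\epsilon_1,\epsilon_2)$ is taken from the following table, in which $\delta=n_{11}-n_{01}$, $\theta=n_{12}-n_{10}$, and $k\ge0$ is any integer.
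\[
\arraycolsep=6pt
\begin{array}{|l|l|}\hline
\mbox{condition}&(\epsilon_1,\epsilon_2)\\ \hline
\delta<0,\ \theta=\delta&(k,0)\\
\delta<0,\ \theta=2\delta&(0,k)\\
\delta\ge0,\ \theta=0&(k,\min(k,\delta))\ \mbox{ or }\ (\delta,\delta+k)\\
\delta=0,\ \theta>0&(k,\min(2k,\theta))\ \mbox{ or, for even }\theta,\ (\theta/2,\theta+k)\\
\mbox{otherwise}&(0,0)\\ \hline
\end{array}
\]
The list is the same when both reductions (\ref{eq:red}) are imposed.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main} and (\ref{eq:B2}), we must find all values of $p_j=\ord\pi_j$. Put $r=1+b_{11}/b_{01}$ and $\kappa=b_{10}/b_{12}$. These germs are arbitrary, subject to $\ord(r-1)=\delta$ and $\ord\kappa=-\theta$. We have
\[
\pi_1=b_{12}b_{01}(1+\kappa r),\qquad\pi_2=b_{12}b_{01}^2(1+\kappa r^2).
\]

Let $\delta<0$, so that $\ord r=\delta$. Cancellation in $1+\kappa r$ requires $\theta=\delta$, and cancellation in $1+\kappa r^2$ requires $\theta=2\delta$. In either case $\kappa$ can be chosen to produce any order. This gives the first two rows.

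Let $\delta\ge0$ and $\ord r=0$. Cancellation requires $\theta=0$. Then $\eta=1+\kappa r$ can have any order $k\ge0$, and $1+\kappa r^2=r\eta-(r-1)$. The latter has order $\min(k,\delta)$ if $k\ne\delta$, and any order $\ge\delta$ if $k=\delta$. This gives the third row.

There remains the case $\delta=0$ with $\sigma=\ord r\in[1,\infty]$. If $\theta\le0$, both sums have order zero and $\epsilon_1=\epsilon_2=0$. If $\theta>0$, then $\epsilon_1=\min(\sigma,\theta)$ and $\epsilon_2=\min(2\sigma,\theta)$, with two exceptions. For $\sigma=\theta$ any $\epsilon_1\ge\theta$ is possible, and for $2\sigma=\theta$ any $\epsilon_2\ge\theta$ is possible. This gives the fourth row.

All these choices can be made with real coefficients, so Corollary~\ref{cor:real} gives the last statement.
\end{proof}

As an illustration, take one soliton in the wave $11$. The conservation laws (\ref{eq:cons}) connect it with exactly two other states. The table gives
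\begin{eqnarray*}
(0,1,0,0)\to(2,0,0,1),\ (1,0,1,0)\ \mbox{ or }\ (0,1,0,0),\\
(1,0,1,0)\to(1,0,1,0)\ \mbox{ or }\ (0,1,0,0),\\
(2,0,0,1)\to(0,1,0,0).
\end{eqnarray*}
The first outcome in each line is the generic one. Thus a simple soliton of the wave $11$ generically produces a double eigenvalue in the wave $10$. Three of the nine transitions allowed by (\ref{eq:cons}) never occur, whatever the radiation.

\section{Conclusions}

We add three remarks on the scope of these results.

{\bf 1.} By F2 and F3, equation (\ref{eq:law}) defines an $N$-dimensional subvariety of $(\bbbc^*)^{2N}$. The Bieri--Groves theorem \cite{BG} says that the orders of the points of such a variety lie in finitely many $N$-dimensional polyhedral cones. So the admissible pairs lie in such cones, whereas (\ref{eq:cons}) alone leaves $2N-{\rm rank}\,\fr g$ dimensions. Our criterion holds for every $\fr g$, but we have turned it into an explicit list only for ${\bf A}_2$ and ${\bf B}_2$.

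{\bf 2.} Part (i) of Theorem~\ref{th:main} also applies to the noncompact real forms considered in \cite{GGIK}. Part (ii) uses the positivity in Theorem~\ref{th:dress}(ii), and we make no claim of realization for those forms.

{\bf 3.} Asymptotic freeness is a hypothesis in part (i), where it is needed to define the soliton numbers. We have proved it for the dressed solutions of part (ii), and have not studied it for general initial data. Coinciding group velocities are not covered either.

\end{document}
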